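# Parking on the random recursive tree: exact solution, sharp threshold and critical window

Claude

*Autonomous unpublished manuscript*

**Abstract.** Contat and Laulin located the density at which cars first leave a random recursive tree of size $n$ up to a factor $(\log n)^{o(1)}$, for bounded arrivals. We solve the model exactly for every arrival law, in terms of the Borel transform of the reciprocal of its generating function. This gives the sharp threshold with its constant: for example $\pi^2/(2\log^2 n)$ for binary arrivals and $j_0^2/(4\log n)$ for Poisson arrivals, where $j_0$ is the first positive zero of the Bessel function $J_0$. We also obtain a universal limit law for the size of the tree when the $k$-th car leaves, the law of the flux inside the critical window, and a central limit theorem above it.

## 1. Introduction

### 1.1 The model

The random recursive trees $\mathbb T_1\subset\mathbb T_2\subset\cdots$ are grown from the root $1$ by attaching vertex $n$ to a uniform vertex of $\mathbb T_{n-1}$. The vertices receive i.i.d. numbers of cars with law $\mu=(\mu_k)_{k\ge0}$. Each vertex has one parking spot. A car takes the first free spot on the path from its arrival vertex to the root, and leaves the tree if there is none.

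Let $\psi_n$ be the number of cars that visit the root of $\mathbb T_n$, and let $\varphi_n=(\psi_n-1)_+$ be the outgoing *flux*. Both are nondecreasing in $n$. Put
$$\theta_k=\min\{n:\psi_n>k\},\qquad k\ge0 .$$
For $k\geq1$, this is the size of the tree when the flux first reaches $k$. To exclude trivial cases we always assume
$$\mu_0>0,\qquad q:=\sum_{k\ge2}\mu_k>0 .$$

### 1.2 Previous results

To our knowledge, the best previous results are those of Contat and Laulin [1]. For fixed $\mu$ they show that $\varphi_n/n$ converges to a positive constant, which they do not identify. Their main theorem concerns stochastically increasing families, indexed by the mean $\alpha$, that satisfy:

**(CL)** The laws are supported on a fixed set $\{0,\dots,K\}$. For each $1\le k\le K$, either $\mu_k=0$ for small $\alpha$ (then set $C_k=0$), or $\mu_k\sim C_k\alpha^{k\beta_k}$ as $\alpha\to0$, with $C_k>0$ and $\beta_k\ge1/k$.

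With $\beta^*=\min\{\beta_k:C_k>0\}$, they prove [1, Theorem 3] that, in probability,

- $\varphi_n\to0$ if $\alpha_n\ll(\log n)^{-1/\beta^*}$ (their proof allows a small constant multiple of this scale);
- $\varphi_n\to\infty$ if $\alpha_n\gg(\log n)^{-1/\beta^*+\delta}$ for some $\delta>0$;
- $\log\log\theta_k/|\log\alpha|\to\beta^*$ as $\alpha\to0$.

They conjecture that this extends to unbounded arrivals such as Poisson or geometric ones. They also ask for the regime where the flux is finite and nonzero, and for the order of magnitude of $\log\theta_k$, "or even" of $\theta_k$. Earlier, Lackner and Panholzer [2, Section 5] had remarked that the differential equations for parking on recursive trees do not seem to have tractable solutions.

### 1.3 New results

Write $\mathcal B[\sum h_jz^j](u)=\sum h_ju^j/j!$ for the Borel transform, and let $G(z)=\sum\mu_kz^k$. Define the entire functions
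$$B=\mathcal B[1/G],\qquad b=\mu_0B,\qquad D(u)=e^u\Big(1-\int_0^ue^{-v}B(v)\,dv\Big).$$
Thus $b(0)=D(0)=1$ and $D'=D-B$.

**Theorem 1 (exact solution).**

(a) *The function $D$ has a smallest positive zero $u_*$. For $x\in[0,1)$ there is a unique $u\in[0,u_*)$ with $e^{-u}D(u)=1-x$, and, as power series in $z$,*
$$\sum_{n\ge1}x^{n-1}\,\mathbb E z^{\psi_n}=\frac{e^u}{\sum_{j\ge0}B^{(j)}(u)z^j}.$$

(b) *If $\mu$ has finite mean $\alpha$, then $\varphi_n/n$ converges in probability to*
$$c=c(\mu):=\alpha-1+\int_0^{u_*}e^{-u}D(u)\,du>0 .$$

The threshold is sharp without any assumption on tails or moments.

**Theorem 2 (sharp threshold).** *Consider any sequence of laws with $q\to0$, and put $\ell=u_*/\mu_0$. Then $\ell\to\infty$, and there are deterministic numbers $t_\mu=\ell+O(\log\ell)$ such that $\log\theta_k-t_\mu$ is tight for each fixed $k\ge1$.*

Our main result describes the whole transition when the quantity
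$$\varepsilon=\varepsilon(\mu):=\sup_{k\ge1}(\mu_k/\mu_0)^{1/k}$$
is small. We have $\varepsilon\to0$ as $\alpha\to0$ for every (CL) family, and also for Poisson and geometric arrivals.

Let $W$ be the Lambert function, so that $W(\nu)e^{W(\nu)}=\nu$ for $\nu\ge0$. Let $U$ be uniform on $(0,\pi)$, let $E$ be an independent standard exponential variable, and set
$$\xi=E\cdot\frac{\sin U}{U}\,e^{U\cot U}.$$
By an identity of Kalugin, Jeffrey and Corless [3, Section 3],
$$\mathbb Ee^{-\nu\xi}=\frac1\pi\int_0^\pi\frac{dv}{1+\nu e^{v\cot v}\sin v/v}=\frac1{1+W(\nu)}=1-\nu+2\nu^2+O(\nu^3).$$
So $\xi$ has a density, mean $1$ and variance $3$. Let $S_k$ be the $k$-th partial sum of i.i.d. copies of $\xi$, and let $N(x)=\#\{k\ge1:S_k\le x\}$.

**Theorem 3 (universal limit law).** *The function $b$ has a smallest positive zero $s$, and this zero is simple. The following hold along any sequence of laws with $\varepsilon\to0$.*

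(a) *We have $c=(1+O(\varepsilon))\,|b'(s)|\,e^{1-s}$ and $\log(1/c)\sim s\to\infty$.*

(b) *For each fixed $k\ge0$, we have $c\,\theta_k\Rightarrow S_{k+1}$. Moreover,*
$$\sup_{n\ge1}\ \sup_{k\ge0}\ \big|\mathbb P(\psi_n>k)-\mathbb P(N(cn)>k)\big|\longrightarrow0 .$$

(c) *Let $n$ vary with $\mu$.*

- *If $cn\to0$, then $\varphi_n\to0$ in probability.*
- *If $cn\to x\in(0,\infty)$, then $\varphi_n\Rightarrow(N(x)-1)_+$.*
- *If $cn\to\infty$, then $(\varphi_n-cn)/\sqrt{3cn}\Rightarrow\mathcal N(0,1)$.*

These statements concern one-dimensional distributions. We do not claim that the gaps $\theta_{k+1}-\theta_k$ are asymptotically independent.

**Theorem 4 (threshold constants).** *Let $\mu$ depend on a parameter $\alpha\downarrow0$.*

(i) *Suppose that, for some $\beta,M>0$ and all $k\geq1$, we have $\mu_k\le(M\alpha^\beta)^k$ and $\alpha^{-\beta k}\mu_k\to g_k$. Suppose also that $g_k>0$ for some $k\ge2$. Then $\mathcal B[1/(1+\sum_{k\ge1}g_kz^k)]$ has a smallest positive zero $s_g$, and*
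$$\log(1/c)\sim s_g\,\alpha^{-\beta}.\qquad\text{Put }\ \alpha_n^*=(s_g/\log n)^{1/\beta}.$$

(ii) *A (CL) family falls under (i), with $\beta=\beta^*$ and $g_k=C_k\mathbf 1_{\{\beta_k=\beta^*\}}$, unless the minimum $\beta^*$ is attained only at $k=1$. In that remaining case $\beta:=\beta^*=1$. With $\gamma=\min\{k(\beta_k-1):k\ge2,\ C_k>0\}$, we then have*
$$\log(1/c)\sim\frac\gamma\alpha\log\frac1\alpha.\qquad\text{Put }\ \alpha_n^*=\gamma\,\frac{\log\log n}{\log n}.$$

*In both cases Theorem 3 applies, and $\log\theta_k\sim\log(1/c)$ in probability for each fixed $k$. For $\alpha_n\to0$ we have, in probability,*
$$\varphi_n\to0\ \text{ if }\limsup\frac{\alpha_n}{\alpha_n^*}<1,\qquad\varphi_n\to\infty\ \text{ if }\liminf\frac{\alpha_n}{\alpha_n^*}>1 .$$
*If $\alpha_n/\alpha_n^*\to A\in(1,\infty)$, then $\log\varphi_n/\log n\to1-A^{-\beta}$ in probability.*

For stochastically increasing families, monotonicity removes the restriction $\alpha_n\to0$. So Theorem 4 contains [1, Theorem 3]. Case (ii) shows that the threshold for a (CL) family is not always of order $(\log n)^{-1/\beta^*}$.

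The three standard families with mean $\alpha$ are computed in Section 6.

| Arrivals | $c(\mu)$ as $\alpha\to0$ | Threshold $\alpha_n^*$ |
|---|---|---|
| Binary, $(1-\frac\alpha2)\delta_0+\frac\alpha2\delta_2$ | $\sim e\sqrt{\alpha/2}\;e^{-\pi/\sqrt{2\alpha}}$ | $\pi^2/(2\log^2n)$ |
| Poisson | $\sim\frac{2eJ_1(j_0)}{j_0}\,\alpha\,e^{-j_0^2/(4\alpha)}$ | $j_0^2/(4\log n)$ |
| Geometric | $=\alpha e^{-1/\alpha}$ | $1/\log n$ |

For instance, the critical window for binary arrivals has width of order $(\log n)^{-3}$. For fixed $y\in\mathbb R$,
$$\text{if }\ \alpha_n=\frac{\pi^2}{2(\log n-\log\log n-y)^2},\quad\text{ then }\quad\varphi_n\Rightarrow\big(N(\tfrac\pi2e^{1+y})-1\big)_+ .\tag{1}$$

**Method.** We use the continuous-time embedding, as in [1], and a generating-function recursion of the kind used by Goldschmidt and Przykucki [4] for Galton–Watson trees. A different solvable recursion on Yule trees was studied by Hu, Mallein and Pain [5]. There are two new ingredients. First, taking reciprocals and changing time turns the evolution into a shift of Taylor coefficients. Second, positivity of the coefficients forces $b$ to be almost linear near its first zero, uniformly in $\mu$ (Proposition 6).

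## 2. The exact solution

Let each vertex give birth at rate $1$, starting from the root at time $0$. The population size $Z_t$ is a Yule process. Hence $\mathbb P(Z_t\ge n)=(1-e^{-t})^{n-1}$, and $e^{-t}Z_t$ has an almost sure limit in $(0,\infty)$. The successive trees form the sequence $(\mathbb T_n)$ and are independent of $Z$. With $X_t=\psi_{Z_t}$, this gives
$$\mathbb P(X_t>k)=\mathbb P(Z_t\ge\theta_k)=\mathbb E\big[(1-e^{-t})^{\theta_k-1}\big].\tag{2}$$

For $|z|\le1$ put
$$G_t(z)=\mathbb Ez^{X_t}=e^{-t}\sum_{n\ge1}(1-e^{-t})^{n-1}\mathbb Ez^{\psi_n},\qquad p_t=G_t(0).$$
These are continuous in $t$.

At time $t$, the ages of the children of the root form a unit-rate Poisson process on $[0,t]$. Independently of the others, a child of age $r$ sends the root a number of cars distributed as $(X_r-1)_+$. Therefore
$$G_t(z)=G(z)\exp\int_0^t\big(\mathbb Ez^{(X_r-1)_+}-1\big)\,dr.\tag{3}$$
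The number $\Pi_t\le X_t$ of children that send at least one car is Poisson with mean $\Lambda(t)$, where
$$\Lambda(t)=\int_0^t\mathbb P(X_r\ge2)\,dr\ge qt,\qquad p_t=\mu_0e^{-\Lambda(t)}.\tag{4}$$
For $z\neq0$ we have $\mathbb Ez^{(X_t-1)_+}=p_t+(G_t(z)-p_t)/z$. If also $G(z)\ne0$, then (3) gives
$$\partial_t\frac1{G_t(z)}=\Big(\frac{p_t}z+1-p_t\Big)\frac1{G_t(z)}-\frac1z.\tag{5}$$

**Proof of Theorem 1(a).** Let $u=u(t)=\int_0^tp_r\,dr$. By (4), $u(t)$ increases strictly to a finite limit $u_\infty$.

Choose $\rho\in(0,1)$ such that $G$ has no zero in $|z|\le\rho$. On this disc put $F_t(z)=e^{u(t)-t}/G_t(z)$. Since $F_t(0)=e^{u-t}/p_t$, equation (5) becomes
$$\partial_tF_t(z)=p_t\,\frac{F_t(z)-F_t(0)}z .$$
Writing $F_t(z)=\sum_jf_j(u)z^j$, this says that $f_j'=f_{j+1}$ on $[0,u_\infty)$.

By (3) and Cauchy's estimates, $\rho^j|f_j(u)|$ is bounded uniformly in $j$ and locally uniformly in $u$. Taylor's formula therefore gives
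$$f_0(u)=\sum_jf_j(0)\frac{u^j}{j!}=B(u),\qquad f_j=B^{(j)}.$$
In particular $B(u)=e^{u-t}/p_t$, so
$$\frac d{dt}\big(e^{-u}D(u)\big)=-e^{-u}B(u)p_t=-e^{-t}.$$
Since $D(0)=1$, we conclude that
$$e^{-u}D(u)=e^{-t},\qquad\frac1{G_t(z)}=\frac1{D(u)}\sum_{j\ge0}B^{(j)}(u)z^j.\tag{6}$$
The first identity shows that $e^{-u}D(u)$ decreases strictly from $1$ to $0$ on $[0,u_\infty]$. Hence $u_*=u_\infty$. Taking $x=1-e^{-t}$ in (6) proves (a). ∎

**Proof of Theorem 1(b).** For $0<z<1$ define $R_t(z)$ by
$$1/G_t(z)=1+(1-z)R_t(z).$$
By (5), $\partial_tR_t=\big(1+p_t(1/z-1)\big)R_t-(1-p_t)/z$. Solving this linear equation gives
$$e^{-t}R_t(z)=e^{u(t)(1/z-1)}\Big(R_0(z)-\frac1z\int_0^te^{-r-u(r)(1/z-1)}(1-p_r)\,dr\Big).$$
The function $u$ is bounded and $R_0(1-)=\alpha$. Hence, as $t\to\infty$ and $z\uparrow1$ jointly,
$$e^{-t}R_t(z)\longrightarrow\alpha-\int_0^\infty e^{-r}(1-p_r)\,dr=c.\tag{7}$$
The last equality uses (6) and $du=p_r\,dr$.

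Letting $z\uparrow1$ at fixed $t$ gives $e^{-t}\mathbb EX_t=\alpha-\int_0^te^{-r}(1-p_r)\,dr$. Thus $c\ge e^{-t}(\mathbb EX_t-1)\ge e^{-t}(qt-1)$ for every $t$, and so $c>0$.

Taking $z=\exp(-\nu e^{-t})$ in (7) shows that $e^{-t}X_t/c$ converges in law to a standard exponential variable. Now fix $\nu>0$ and choose $t$ with $1-e^{-t}=e^{-\nu c/k}$. As $k\to\infty$ we have $e^{-t}\sim\nu c/k$, so (2) gives $\mathbb Ee^{-\nu c(\theta_k-1)/k}\to e^{-\nu}$. Hence $\theta_k/k\to1/c$ in probability. By monotonicity, $\psi_n/n\to c$ in probability. ∎

## 3. Proof of Theorem 2

Define $t_\mu$ by $\Lambda(t_\mu)=1$. We have $X_t\ge\Pi_t$. Also, $X_t\ge2$ requires either $\Pi_t\ge1$ or at least two cars arriving at the root itself. Therefore
$$\tfrac16\min(\Lambda,1)^2\le\mathbb P(\Pi_t\ge2)\le\Lambda'\le q+\Lambda .$$
The upper bound gives $\Lambda(t)\le q(e^t-1)$, so $t_\mu\ge\log(1/q)\to\infty$. The lower bound gives
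$$\Lambda(t_\mu-y)\le\frac1{1+y/6}\quad(0\le y\le t_\mu),\qquad\Lambda(t_\mu+y)\ge1+\frac y6\quad(y\ge0).$$
Since $\ell=\int_0^\infty e^{-\Lambda(t)}dt$, these imply
$$t_\mu-6\log(1+t_\mu/6)\le\ell\le t_\mu+6 .$$
Thus $\ell\to\infty$ and $t_\mu=\ell+O(\log\ell)$.

Let $T_k=\inf\{t:X_t>k\}$, with $k\geq1$. For $y>0$, the same bounds give
$$\mathbb P(T_k\le t_\mu-y)\le q+6/y,\qquad\mathbb P(T_k>t_\mu+y)\le\mathbb P(\mathrm{Poisson}(y/6)\le k).$$
So $T_k-t_\mu$ is tight. Finally, $\theta_k=Z_{T_k}$, and $\sup_t|\log Z_t-t|$ is almost surely finite with a law that does not depend on $\mu$. Hence $\log\theta_k-t_\mu$ is tight. ∎

## 4. The first zero of the Borel transform

Call an entire function $f$ with $f(0)=1$ *admissible* if the formal series $1/\sum_jf^{(j)}(0)z^j$ has nonnegative coefficients. Call it *trivial* if this series has the form $1+az$, that is, if $f(u)=e^{-au}$. The function $b$ is admissible and nontrivial, because its series is $G(z)/\mu_0$.

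For an admissible $f$, define meromorphic functions $a_k$ by the formal identity
$$g(u,z)=\sum_{k\ge0}a_k(u)z^k=\frac{f(u)}{\sum_jf^{(j)}(u)z^j}.$$
Each $a_k$ is a polynomial in the ratios $f^{(j)}/f$. In particular $a_0=1$ and $a_1=-f'/f$.

The series $h=1/g$ satisfies $\partial_uh=(h-1)/z+a_1h$. Hence $\partial_ug=g\sum_{k\ge2}a_kz^{k-1}$, that is,
$$a_k'=\sum_{j=0}^{k-1}a_ja_{k+1-j}\qquad(k\ge1).\tag{8}$$
The first three equations are
$$a_1'=a_2,\qquad a_2'=a_3+a_1a_2,\qquad a_3'=a_4+a_1a_3+a_2^2 .$$

**Lemma 5.** *Let $f$ be admissible and nontrivial. Then $f$ has a simple zero $s>0$ and no zero in $|u|<s$. All the $a_k$ have nonnegative Taylor coefficients at $0$, and*
$$a_1(u)\le a_1(0)+\frac2{s-u}\qquad(0\le u<s).\tag{9}$$
*For $0\le r<s$ and $\tau>0$, the function $y\mapsto f(r+\tau y)/f(r)$ is admissible.*

*Proof.* Let $s\in(0,\infty]$ be the smallest modulus of a zero of $f$. The $a_k$ are holomorphic in $|u|<s$. By (8) and induction on the order of differentiation, all their derivatives at $0$ are nonnegative. So the $a_k$ are nonnegative and nondecreasing on $[0,s)$. The last assertion follows, since the series associated with $f(r+\tau y)/f(r)$ is $g(r,\tau z)$.

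Put $v=a_1-a_1(0)$. This function has nonnegative Taylor coefficients, and it is not identically zero because $f$ is nontrivial. Thus $v>0$ on $(0,s)$. Moreover,
$$v''=a_2'\ge a_1a_2\ge vv'.$$
Integrating gives $v'\ge v^2/2$, that is, $(1/v)'\le-1/2$. This forces $s<\infty$ and $1/v(u)\ge(s-u)/2$, which is (9).

The Taylor series of $a_1=-f'/f$ has radius of convergence exactly $s$. By Pringsheim's theorem the point $s$ is a singularity of $a_1$, so $f(s)=0$.

Let $m$ be the multiplicity of this zero. As $w=s-u\downarrow0$,
$$a_1=\frac mw+O(1),\qquad a_2=\frac m{w^2}+O(1),\qquad a_3=a_2'-a_1a_2=\frac{2m-m^2}{w^3}+O(w^{-2}).$$
Integrating $a_3'\ge a_2^2$ gives $2m-m^2\ge m^2/3$. Hence $m=1$. ∎

The next estimate is uniform over all arrival laws, including those for which $\varepsilon s$ is large. It is the reason why the limit in Theorem 3 is universal.

**Proposition 6.** *There is an absolute constant $L$ with the following property. Whenever $\varepsilon<\infty$, the first positive zero $s$ of $b$ satisfies $s>1/(2\varepsilon)$, and*
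$$|b^{(j)}(s)|\le(L\varepsilon)^{j-1}|b'(s)|\quad(j\ge1),\qquad L^{-1}\varepsilon e^{-6\varepsilon s}\le|b'(s)|\le L\varepsilon .$$

*Proof.* Put $\sigma=2\varepsilon$. The coefficients of $\mu_0/G$ are bounded in absolute value by those of
$$\frac1{1-\sum_{k\ge1}\varepsilon^kz^k}=1+\frac12\sum_{j\ge1}\sigma^jz^j .$$
So $|b(u)-1|\le(e^{\sigma|u|}-1)/2$. In particular $|b(u)|\le e^{\sigma|u|}$ and $s\ge(\log3)/\sigma>1/\sigma$.

Let $r=s-1/\sigma>0$. We claim that
$$|b(u)|\le b(r)\,e^{47\sigma|u-r|}\qquad\text{for all }u\in\mathbb C.\tag{10}$$

*Case $|u|\le r$.* By Lemma 5, on this disc $|b'/b|\le a_1(r)\le\varepsilon+2\sigma\le3\sigma$. Integrating along segments, and using $a_1\geq0$ on $[0,r]$, we get
$$|b(u)|\le b(r)e^{3\sigma|u-r|}\quad(|u|\le r),\qquad e^{-3\sigma r}\le b(r)\le1.\tag{11}$$

*Case $|u|\ge2r$.* Here $|u|\le2|u-r|$ and $r\le|u-r|$. So $|b(u)|/b(r)\le e^{\sigma|u|+3\sigma r}\le e^{5\sigma|u-r|}$.

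*Case $r\le|u|\le2r$.* We factor out the nearby zeros, as in Landau's classical lemma [6, §3.9], and then reflect in the circle of radius $r$.

Let $P(u)=\prod(1-u/\zeta)$, where the product runs over the zeros of $b$ in $|\zeta|\le4r$, with multiplicity. Jensen's formula on the circle of radius $8r$ gives $\deg P\le8\sigma r/\log2\le12\sigma r$. On that circle $|P|\ge1$, so $|b/P|\le e^{8\sigma r}$ inside it, by the maximum principle.

On $|u|\le4r$ we may write $b/P=e^\chi$, with $\chi(0)=0$ and $\operatorname{Re}\chi\le8\sigma r$. By Carathéodory's inequality, the $n$-th Taylor coefficient of $\chi$ has modulus at most $16\sigma r(4r)^{-n}$. Hence $|\chi'|\le16\sigma$ on $|u|\le2r$.

Now let $|u|=\rho\in[r,2r]$ and $\tilde u=r^2/\bar u$. Every zero $\zeta$ of $b$ has $|\zeta|>r$, so
$$\frac{\rho^2}{r^2}|\zeta-\tilde u|^2-|\zeta-u|^2=(\rho^2-r^2)\Big(\frac{|\zeta|^2}{r^2}-1\Big)\ge0 .$$
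Therefore
$$|P(u)|\le(\rho/r)^{\deg P}|P(\tilde u)|\le e^{12\sigma(\rho-r)}|P(\tilde u)|.$$
Since $|u-\tilde u|\le2(\rho-r)$, the bound on $\chi'$ now gives $|b(u)|\le e^{44\sigma(\rho-r)}|b(\tilde u)|$. We have $|\tilde u|\le r$, and both $\rho-r$ and $|\tilde u-r|$ are at most $|u-r|$. Applying (11) to $\tilde u$ completes the proof of (10).

*Conclusion.* Let $\mathcal K$ be the set of admissible functions $f$ such that

- $|f(y)|\le e^{47|y|}$ for all $y\in\mathbb C$;
- $f(1)=0$, and $f$ has no zero in $|y|<1$.

Admissibility is preserved under locally uniform limits. So $\mathcal K$ is compact, by the theorems of Montel and Hurwitz. Every $f\in\mathcal K$ has a zero and is therefore nontrivial, so $f'(1)\ne0$ by Lemma 5. Hence $|f'(1)|\ge\delta_0$ on $\mathcal K$, for an absolute constant $\delta_0>0$. Also, Cauchy's estimate on the circle $|y-1|=j$ gives $|f^{(j)}(1)|\le e^{47(j+1)}$ for $f\in\mathcal K$ and $j\geq1$.

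By (10) and Lemma 5, the function $f(y)=b(r+y/\sigma)/b(r)$ belongs to $\mathcal K$. Since $b^{(j)}(s)=b(r)\sigma^jf^{(j)}(1)$, the proposition follows from these two bounds and the bounds on $b(r)$ in (11). ∎

## 5. Proof of Theorem 3

The existence and simplicity of $s$ follow from Lemma 5. Throughout this section $\varepsilon$ is small. In particular, $\mu$ has finite mean and $\mu_0=1+O(\varepsilon)$.

### Step 1. The function $D$ near its zero

The coefficient bound in the proof of Proposition 6 allows termwise integration, which gives $\int_0^\infty e^{-v}B(v)\,dv=1/G(1)=1$. Hence
$$D^{(j)}(u)=\int_0^\infty e^{-v}B^{(j)}(u+v)\,dv\qquad(j\ge0).$$

Put $\kappa=-B'(s)>0$ and $\eta=L\varepsilon$. By Proposition 6 and Taylor expansion at $s$, for real $y$ and $j\geq1$,
$$|B^{(j)}(s+y)|\le\kappa\eta^{j-1}e^{\eta|y|}.$$
The case $j=2$ gives
$$|B'(s+y)+\kappa|\le\kappa\eta|y|e^{\eta|y|},\qquad|B(s+y)+\kappa y|\le\kappa\eta y^2e^{\eta|y|}.$$
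So, uniformly for $y$ in a fixed bounded interval and $j\geq1$,
$$D(s+y)=-\kappa\big(1+y+O(\varepsilon)\big),\quad D'(s+y)=-\kappa\big(1+O(\varepsilon)\big),\quad|D^{(j)}(s+y)|\le2\kappa\eta^{j-1}.\tag{12}$$
Thus $D$ has a zero at $s-1+O(\varepsilon)$. Since $(e^{-u}D)'=-e^{-u}B<0$ on $[0,s)$, this is its first positive zero:
$$u_*=s-1+O(\varepsilon).$$

### Step 2. The constant $c$

Write $w=u_*-u(t)$ and define
$$Q(w,z)=-\sum_{j\ge0}D^{(j+1)}(u_*-w)z^j .$$
Fix $w_0>0$. By (12), uniformly for $0\le w\le w_0$ and $|z|\le3$,
$$Q=\kappa(1+O(\varepsilon)),\qquad\partial_wQ=O(\kappa\varepsilon),\qquad\partial_zQ=O(\kappa\varepsilon).\tag{13}$$

Substituting $B^{(j)}=D^{(j)}-D^{(j+1)}$ in (6) gives
$$G_t(z)\Big(1+(1-z)\frac{Q(w,z)}{D(u)}\Big)=1 .$$
This holds near $z=0$, and hence in the whole unit disc by analytic continuation. Thus $R_t=Q/D$ and $e^{-t}R_t(z)=e^{-u}Q(w,z)$. By (7),
$$c=e^{-u_*}Q(0,1)=(1+O(\varepsilon))\,|b'(s)|\,e^{1-s}.\tag{14}$$

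Proposition 6 gives $s>1/(2\varepsilon)$ and $\big|\log|b'(s)|\big|\le6\varepsilon s+\log(L/\varepsilon)=o(s)$. This proves (a). In particular $c\to0$.

### Step 3. The Laplace transform of $\theta_k$

Let $\nu$ range over a bounded subset of $(0,\infty)$. Choose $t$ with $1-e^{-t}=e^{-\nu c}$, and set
$$\lambda=e^{-t}/c=\nu+O(c\nu^2).$$
By (6), $\lambda=e^{-u}D(u)/c$, which is an increasing function of $w$. For $0<w\le w_0$, integrating the estimate for $D'$ in (12) gives $D(u_*-w)=\kappa w(1+O(\varepsilon))$. Together with (13) and (14), this yields
$$\lambda=we^w(1+O(\varepsilon)).\tag{15}$$
By monotonicity, a sufficiently large fixed $w_0$ covers all the values of $\nu$ under consideration.

By (13), the function $V(z)=D(u)/Q(w,z)$ is holomorphic on $|z|\le3$. By (6) and (14), it equals $\lambda e^{-w}Q(0,1)/Q(w,z)$. So (13) gives, uniformly on this disc,
$$V(z)=\lambda e^{-w}\big(1+O(\varepsilon(w+|z-1|))\big),\qquad V'(z)=O(\varepsilon\lambda).\tag{16}$$
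Finally,
$$\sum_{k\ge0}\mathbb P(X_t>k)z^k=\frac{1-G_t(z)}{1-z}=\frac1{1-z+V(z)}.$$
Combining this with (2), we obtain
$$\mathbb Ee^{-\nu c(\theta_k-1)}=[z^k]\,\frac1{1-z+V(z)}.\tag{17}$$

### Step 4. Fixed $k$

Fix $\nu>0$. By (15), $w\to W(\nu)$. By (16), $V(z)\to\nu e^{-W(\nu)}=W(\nu)$ uniformly on $|z|\le3$. So the right side of (17) tends to $(1+W(\nu))^{-k-1}$. Since $c\to0$, this proves
$$c\,\theta_k\Rightarrow S_{k+1}.\tag{18}$$

### Step 5. Large $k$

Let $k\to\infty$ and $\varepsilon\to0$ at arbitrary rates. Fix $y>0$ and take $\nu=y/\sqrt k$. Then $\lambda=\nu+o(\nu^2)$ and $w\sim\nu$, and $V=O(\nu)$ on $|z|\le3$.

By Rouché's theorem, $1-z+V(z)$ has exactly one zero $z_0$ in $|z|<2$, and this zero is simple and real. Since $z_0-1=V(z_0)=O(\nu)$, estimate (16) gives
$$z_0-1=\lambda e^{-w}(1+O(\varepsilon\nu))=\nu-\nu^2+o(\nu^2),\qquad\log z_0=\nu-\tfrac32\nu^2+o(\nu^2).$$
On $|z|=2$ we eventually have $|1-z+V(z)|\ge1/2$. The residue theorem applied to (17) therefore gives
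$$\mathbb Ee^{-\nu c(\theta_k-1)}=\frac{z_0^{-k-1}}{1-V'(z_0)}+O(2^{-k})=(1+o(1))\exp\big(-y\sqrt k+\tfrac32y^2\big).$$
So $Y=(c\theta_k-k)/\sqrt k$ satisfies $\mathbb Ee^{-yY}\to e^{3y^2/2}$ for every $y>0$.

A standard tilting argument turns this into convergence in law. The laws of $Y$ reweighted by $e^{-Y}/\mathbb Ee^{-Y}$ have moment generating functions that converge near $0$. They therefore converge weakly to the corresponding reweighting of $\mathcal N(0,3)$. Undoing the weight against compactly supported test functions, we get
$$\frac{c\theta_k-k}{\sqrt k}\Rightarrow\mathcal N(0,3).\tag{19}$$

### Step 6. Uniformity

We have $\mathbb P(\psi_n>k)=\mathbb P(c\theta_k\le cn)$ and $\mathbb P(N(cn)>k)=\mathbb P(S_{k+1}\le cn)$. Suppose the supremum in (b) does not tend to $0$. Then there is a subsequence of laws, with choices of $k$, along which the Kolmogorov distance between $c\theta_k$ and $S_{k+1}$ is bounded below. We may assume that $k$ is constant or that $k\to\infty$.

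Weak convergence to a continuous law implies uniform convergence of distribution functions. So the first case contradicts (18). The second contradicts (19) together with the central limit theorem for $S_{k+1}$. This proves (b).

Part (c) follows from (b), the continuity of the laws of the $S_k$, and the renewal central limit theorem $(N(x)-x)/\sqrt{3x}\Rightarrow\mathcal N(0,1)$ as $x\to\infty$. ∎

## 6. Explicit constants

### Proof of Theorem 4

In both cases $\varepsilon=O(\alpha^\beta)\to0$. By Theorem 3(a), it suffices to find the asymptotics of $s$. The statements on $\theta_k$ and $\varphi_n$ then follow from Theorem 3(b) and (c), by comparing $\log(1/c)$ with $\log n$.

**(i)** Let $b_g=\mathcal B[1/(1+\sum g_kz^k)]$. For each $j$, the $j$-th derivative at $0$ of $y\mapsto b(y\alpha^{-\beta})$ converges to that of $b_g$. It is also bounded in absolute value by $(2\varepsilon\alpha^{-\beta})^j$. Hence $b(y\alpha^{-\beta})\to b_g(y)$ locally uniformly.

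The limit is admissible and nontrivial. By Lemma 5, it is positive on $[0,s_g)$ and changes sign at $s_g$. So $\alpha^\beta s\to s_g$.

**(ii)** The first assertion is immediate from (CL). Suppose that the minimum is attained only at $k=1$. Then $\beta_k>\beta_1\ge1$ for all $k\ge2$ with $C_k>0$. Since the mean is $\alpha$, it follows that $\mu_1\sim\alpha$ and $\beta_1=1$.

The function $f(y)=b(y\mu_0/\mu_1)$ is admissible, with series
$$1+z+\sum_{k=2}^K\delta_kz^k,\qquad\delta_k=\frac{\mu_k\mu_0^{k-1}}{\mu_1^k},\qquad\delta:=\sum_{k=2}^K\delta_k\asymp\alpha^\gamma .$$
Its first positive zero is $\bar s=s\mu_1/\mu_0\sim\alpha s$. We must show that $\bar s\sim\log(1/\delta)$.

*Upper bound.* Consider the functions $a_k$ associated with $f$. On $[0,\bar s)$ we have $a_1\ge1$, so (8) gives $a_k'\ge a_{k+1}+a_k$ for $k\ge2$. Integrating repeatedly,
$$a_2(y)\ge e^y\sum_{k=2}^K\delta_k\frac{y^{k-2}}{(k-2)!}\ge\frac{\delta e^y}{K!}\qquad(1\le y<\bar s).$$
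Let $y_0=\log(K!/\delta)$. If $\bar s>y_0+1$, then $a_1'=a_2\ge1$ on $[y_0,y_0+1]$, so $a_1(y_0+1)\ge2$. By (9), this implies $\bar s\le y_0+3$. In either case $\bar s\le\log(1/\delta)+O(1)$.

*Lower bound.* Expanding at infinity shows that, on a sufficiently large circle,
$$f(y)=\frac1{2\pi i}\oint\frac{e^{yx}\,dx}{x+1+\sum_{k=2}^K\delta_kx^{1-k}} .$$
As $\delta\to0$, all poles of the integrand tend to $0$ or $-1$. So for fixed $\tau>0$ and small $\delta$, we may integrate over $|x+1|=1+\tau$. On this circle $|x|\ge\tau$ and $\operatorname{Re}x\le\tau$. Therefore
$$f(y)=e^{-y}+O_\tau(\delta e^{\tau y})\qquad(y\ge0).$$
At $y=\bar s$ this gives $(1+\tau)\bar s\ge\log(1/\delta)-O_\tau(1)$. Since $\tau$ is arbitrary, the proof is complete. ∎

### The three standard families

**Binary arrivals.** Let $\omega=\sqrt{\alpha/(2-\alpha)}$. Then
$$B(u)=(1+\omega^2)\cos\omega u,\qquad D(u)=\cos\omega u-\omega\sin\omega u,\qquad u_*=\frac1\omega\arctan\frac1\omega .$$
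An antiderivative of $e^{-u}D(u)$ is $e^{-u}\big((\alpha-1)\cos\omega u+\frac{2\omega}{1+\omega^2}\sin\omega u\big)$. So Theorem 1(b) gives, for every $\alpha\in(0,2)$,
$$c=\sqrt{\alpha/2}\,\exp\Big(-\frac1\omega\arctan\frac1\omega\Big).$$
As $\alpha\to0$, we have $u_*=\pi/\sqrt{2\alpha}-1+O(\sqrt\alpha)$. This gives the first row of the table. For $\alpha_n$ as in (1), it gives $cn\to\frac\pi2e^{1+y}$, so (1) follows from Theorem 3(c).

**Poisson arrivals.** Here $\mu_0/G(z)=e^{-\alpha z}$ and $\varepsilon=\alpha$. Hence
$$b(u)=J_0(2\sqrt{\alpha u}),\qquad s=\frac{j_0^2}{4\alpha},\qquad|b'(s)|=\frac{2\alpha J_1(j_0)}{j_0}.$$
Theorem 3(a) gives the second row.

**Geometric arrivals.** Here $1/G(z)=1+\alpha-\alpha z$, so $D(u)=1-\alpha u$. Theorem 1(b) gives $c=\alpha e^{-1/\alpha}$ for every $\alpha>0$.

The last two families satisfy Theorem 4(i) with $\beta=1$. This proves the extension to Poisson and geometric arrivals conjectured in [1].

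**Remark.** Unlike Theorem 2, Theorem 3 needs some assumption on the tails. Take $\mu=(1-K^{-3})\delta_0+K^{-3}\delta_K$ with $K\to\infty$, so that the mean and variance tend to $0$. The first vertex that receives cars has depth $O(\log K)$ with high probability. So $\theta_0=\theta_1$ with high probability, whereas $S_1$ and $S_2$ have different laws.
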